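\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[Exotic involutions and surfaces after stabilisation]{Exotic involutions and embedded surfaces after stabilisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baraglia showed that a connected sum of admissible involutions on $4$-manifolds has infinitely many exotic copies after one equivariant blow-up. We show that admissibility can be dropped if more summands are allowed. Every orientation preserving involution with a fixed point on a closed oriented $4$-manifold, with any fundamental group, has infinitely many exotic copies after finitely many equivariant connected sums with standard involutions. If the involution admits a Real spin$^c$-structure, then the fixed surface need not change, the copies have the same quotient, and their branch surfaces form an infinite exotic family. The main step is to prove that an involution with fixed points is stably conjugate to an anti-symplectic one if and only if it admits a Real spin$^c$-structure.
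\end{abstract}

\maketitle

\section{Introduction}

Gauge theory can distinguish symmetries of a $4$-manifold which are topologically the same. It does so only when some invariant is non-zero, and for this reason theorems on exotic involutions carry hypotheses on the involution. The purpose of this paper is to show that such hypotheses can be traded for connected sums with standard involutions.

\subsection{Exotic involutions and exotic surfaces}

Throughout, $X$ is a closed, connected, oriented, smooth $4$-manifold. We use the language of \cite{bar}. A {\em Real structure} is a non-trivial smooth orientation preserving involution $\sigma$ of $X$. A {\em Real spin$^c$-structure} is a spin$^c$-structure with an antilinear involutive lift of $\sigma$ to the spinor bundles, compatible with Clifford multiplication. If one exists, then $\sigma$ has no isolated fixed points \cite[Remark 2.3]{bar}. An {\em exotic copy} of $\sigma$ is a smooth involution of $X$ which is conjugate to $\sigma$ by a homeomorphism but not by a diffeomorphism. Copies are counted up to smooth conjugacy. A family of smooth surfaces is {\em exotic} if its members are topologically isotopic and no two are smoothly isotopic.

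Early examples of these phenomena are in \cite{fkv,ue,fss}. Miyazawa \cite{mi}, together with Hughes--Kim--Miller \cite{hkm}, found infinitely many exotic copies of complex conjugation $c$ on $\CPb$. Baraglia \cite[Theorem 1.2]{bar} proved the same for $\sigma \# c$ on $X \# \CPb$ whenever $(X,\sigma)$ is a connected sum of {\em admissible} pairs, and obtained exotic branch surfaces when the fixed point sets are connected. Admissibility requires $b_1(X)^{-\sigma}=0$ and one of five further conditions, which ensure that the Real Seiberg--Witten degree is non-zero. Jo and Tagliente \cite{jt} removed the summand $\CPb$ when the degree is non-zero, $X$ is non-spin and the complement of the fixed point set is simply connected. Exotic involutions on $S^2\times S^2$, also detected by the degree, appear in \cite{s2}. We assume nothing about gauge theoretic invariants, Betti numbers or fundamental groups.

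Define involutions of $S^2\times S^2 = \mathbb{CP}^1\times \mathbb{CP}^1$ by
\[
\tau_+(z,w) = (w,z), \qquad \tau_-(z,w) = (\overline{w},\overline{z}), \qquad \tau_0(z,w) = (\overline{z},\overline{w}).
\]
Their quotients are $\CP$ and $\CPb$, branched over a conic, and $S^4$, branched over an unknotted torus.

\begin{definition}
A {\em stabilisation} of $(X,\sigma)$ is the result of finitely many of the following operations.
\begin{itemize}
\item[(1)] Equivariant connected sum with $(S^2\times S^2,\tau_\pm)$ at a non-isolated fixed point.
\item[(2)] Connected sum with a pair of copies of $\CP$, or of $\CPb$, which are interchanged by the involution.
\end{itemize}
\end{definition}

Each operation adds one copy of $\CP$ or $\CPb$ to the quotient. Neither changes the diffeomorphism type of the fixed point set. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\sigma$ be a Real structure on $X$ which has a fixed point and admits a Real spin$^c$-structure. Then $(X,\sigma)$ has a stabilisation $(X',\sigma')$ with the following properties.
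\begin{itemize}
\item[(1)] $\sigma'$ has infinitely many exotic copies, all with quotient diffeomorphic to $Q' = X'/\sigma'$.
\item[(2)] The branch surface of $\sigma'$ belongs to an infinite exotic family of surfaces in $Q'$, no two of which are related by a diffeomorphism of $Q'$.
\end{itemize}
\end{theorem}

The hypothesis is just what is needed for the Real Seiberg--Witten equations to be defined. It holds for every admissible pair, and also for every anti-symplectic involution with fixed points and for the involution exchanging the summands of $M\# M$, where $M$ is arbitrary. For involutions alone, even this hypothesis can be removed.

\begin{theorem}\label{thm:all}
Let $\sigma$ be any Real structure on $X$ with a fixed point. After blowing up the isolated fixed points, stabilising, and taking equivariant connected sums with finitely many copies of $(S^2\times S^2,\tau_0)$, we obtain an involution with infinitely many exotic copies.
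\end{theorem}

The copies in Theorem \ref{thm:all} have different smooth quotients, so they do not give exotic surfaces. In both theorems the number of summands depends on $(X,\sigma)$ and we have no bound for it. Thus they do not replace the results of \cite{bar,jt} in the cases those papers cover. We do not know whether every involution with a fixed point has exotic copies without stabilisation.

\subsection{Anti-symplectic involutions}

Theorem \ref{thm:main} rests on the following result.

\begin{theorem}\label{thm:symp}
Let $\sigma$ be a Real structure on $X$ with a fixed point. The following are equivalent.
\begin{itemize}
\item[(1)] $(X,\sigma)$ admits a Real spin$^c$-structure.
\item[(2)] There is a closed symplectic $4$-manifold $(Y,\omega)$ with an involution $\sigma_Y$ satisfying $\sigma_Y^*\omega=-\omega$, such that $(X,\sigma)$ and $(Y,\sigma_Y)$ have equivariantly diffeomorphic stabilisations.
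\end{itemize}
\end{theorem}

The difficulty is that $Y$ must have the same fundamental group as $X$ and carry the same equivariant fundamental class, including the contribution of the fixed surface. We obtain $Y$ from a Lefschetz fibration with a real structure, in the sense of \cite{sal}, which is built outwards from the fixed surface.

Several ideas are taken from earlier work. The construction of achiral Lefschetz fibrations is due to Harer and Etnyre--Fuller \cite{ef}. Controlling the fundamental group by symplectic sums is Gompf's method \cite{go}. Surgery on a conjugate pair of tori goes back to \cite{fkv}, and the use of exotic quotients in Theorem \ref{thm:all} to \cite{ue}. Reversing the symplectic orientation of a torus to get a second canonical class is as in \cite{mt}. The connected sum formula which lets Real invariants survive stabilisation is Baraglia's. For a non-equivariant symplectic domination theorem by different methods, see \cite{fp}.

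\subsection{Structure of the paper}

Section \ref{sec:prelim} fixes notation and recalls some classification theorems. Section \ref{sec:alf} contains two lemmas on achiral Lefschetz fibrations. In Section \ref{sec:real} we construct the Real fibration and in Section \ref{sec:symp} we prove Theorem \ref{thm:symp}. Section \ref{sec:sw} computes the Real Seiberg--Witten invariants that we need. Theorems \ref{thm:main} and \ref{thm:all} are proved in Section \ref{sec:exotic}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Markings}

Suppose the fixed point set of $\sigma$ is a non-empty surface $S$. We also write $S$ for its image in $Q=X/\sigma$. All involutions are denoted by $\sigma$ when no confusion can arise, and $\sigma(V)$ is called the {\em conjugate} of $V$.

Let $\pi=\pi_1(X)$ and $\Gamma=\pi_1(X\times_{\Z_2}S^\infty)$. Then $\Gamma$ is the quotient of $\pi_1(Q\setminus S)$ by the squares of the meridians, and $\pi$ is the kernel of a homomorphism $\lambda:\Gamma\to\Z_2$. A meridian is an element of order two in $\Gamma\setminus\pi$. Stabilisation does not change these groups. We write $\Z_\lambda$ for the integers twisted by $\lambda$.

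A {\em marking} of a manifold $Y$ with involution is a map $Y\times_{\Z_2}S^\infty\to B\Gamma$ over $B\Z_2$. It gives a map $Y\to B\pi$, and a map to $B\Gamma$ on the quotient of the free part. The manifold $X$ has a tautological marking. We say that a closed oriented marked $4$-manifold $Y$ {\em agrees with $X$ near $S$} if a tubular neighbourhood of its fixed point set is identified with one of $S$, respecting orientations, involutions and markings. If $E_Y$ and $E$ are the quotients of the complements of these neighbourhoods, we set
\[
\delta(Y)=[E_Y\cup -E]\in H_4(\Gamma;\Z).
\]

We will often use the following fact. If $U\cup V$ and $U\cup V'$ are closed oriented manifolds with maps to a space which agree on $U$, then
\begin{equation}\label{equ:cp}
[U\cup V']-[U\cup V]=[V'\cup -V]
\end{equation}
in the homology of that space. The same holds in spin$^c$ bordism, given spin$^c$-structures which agree on $U$.

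\subsection{Classification theorems}

The first theorem is \cite[Theorem 2]{kr} for the normal $1$-type $BSO\times BG$, whose fourth bordism group is $\Z\oplus H_4(G;\Z)$.

\begin{theorem}\label{thm:kreck}
Let $E,E'$ be compact, connected, oriented $4$-manifolds with the same boundary. Suppose they have maps to $BG$ which agree on the boundary and induce isomorphisms on $\pi_1$, and that $[E'\cup -E]=0$ in $H_4(G;\Z)$. If $E,E'$ have equal Euler characteristics and signatures and non-spin universal covers, then for some $k$ there is a diffeomorphism $E\# k(S^2\times S^2)\cong E'\# k(S^2\times S^2)$ rel boundary, compatible with the maps to $BG$. Without these last conditions, such a diffeomorphism exists after adding suitable numbers of copies of $\CP$ and $\CPb$ to each side.
\end{theorem}

\begin{theorem}\label{thm:top}
Let $P,P'$ be compact, simply connected, oriented, smooth $4$-manifolds with the same boundary, a homology sphere.
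\begin{itemize}
\item[(1)] If their intersection forms are isometric, they are homeomorphic rel boundary \cite{fr,bo}.
\item[(2)] Suppose they are diffeomorphic rel boundary and $P\cong P''\#(S^2\times S^2)$ with $P''$ indefinite. Then every homeomorphism $P\to P'$ rel boundary is isotopic rel boundary to a diffeomorphism.
\end{itemize}
\end{theorem}

For (2), Wall's theorem \cite{wa} gives a diffeomorphism rel boundary with the same effect on $H_2$, and the two maps are isotopic by Orson--Powell \cite{op}.

\subsection{Nuclei}

Let $N$ be the nucleus of the $K3$ surface, a regular neighbourhood of a cusp fibre and a section \cite{gs}. It consists of a $0$-handle and two $2$-handles, its boundary is a homology sphere, and it contains a regular fibre $T$ with $\pi_1(N\setminus T)=1$. A copy of $N$ in a symplectic manifold is a {\em Lagrangian nucleus} if $T$ is Lagrangian. Let $N_K$ be the result of knot surgery \cite{fs} on $T$ using a knot $K$. Let $N^r$ be the blow-up of the fibre sum of $N$ and $E(r)$ along $T$. Set
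\[
C_r=2r\CP\#(10r+1)\CPb,\qquad Z_k=k(S^2\times S^2)\# k\CPb\cong k\CP\# 2k\CPb.
\]

\begin{lemma}\label{lem:nuc}
The following hold rel boundary.
\begin{itemize}
\item[(1)] $N_K$ is homeomorphic to $N$, and $N_K\# Z_1\cong N\# Z_1$.
\item[(2)] $N^r$ is homeomorphic to $N\# C_r$, and $N^r\# Z_k\cong N\# C_r\# Z_k$ for large $k$.
\end{itemize}
\end{lemma}
\begin{proof}
All these manifolds are simply connected. Knot surgery preserves the intersection form. The forms of $N^r$ and $N\# C_r$ are odd and indefinite, of equal rank and signature. So Theorems \ref{thm:kreck} and \ref{thm:top} give everything except the diffeomorphism in (1). This is known, and we recall the argument of \cite{bs}. A crossing change from $K$ to $K'$ is a $\pm1$ surgery on a circle in the knot exterior. The product of its trace with $S^1$ gives a cobordism rel boundary from $N_K$ to $N_{K'}$ with one $2$-handle and one $3$-handle. The middle level is the connected sum of either end with an $S^2$-bundle over $S^2$. Adding $\CPb$ gives $N_K\# Z_1\cong N_{K'}\# Z_1$. Now unknot $K$.
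\end{proof}

\begin{lemma}\label{lem:W}
For each $g\ge2$ there is a closed symplectic $4$-manifold $W$ containing a symplectic surface $\Sigma$ of genus $g$ and square zero, and a Lagrangian nucleus $N$ disjoint from $\Sigma$, such that $W\setminus\Sigma$ and $W\setminus(\Sigma\cup N)$ are simply connected.
\end{lemma}
\begin{proof}
View $K3$ as the symplectic fibre sum of two copies of $E(1)$. A Lagrangian rim torus in the neck is the fibre of a nucleus $N$ which has simply connected complement and misses a symplectic section and a regular fibre \cite{gm,go}. Smooth the union of the section and $g$ nearby fibres, and blow up $2g-2$ points of the resulting surface. An exceptional sphere shows that the meridian of $\Sigma$ is trivial in $\pi_1(W\setminus(\Sigma\cup N))$.
\end{proof}

\section{Achiral Lefschetz fibrations}\label{sec:alf}

An achiral Lefschetz fibration is allowed to have critical points of either sign. Fibres are connected and contain at most one critical point. A {\em product region} in a fibration over $B$ is a codimension zero submanifold $\Pi\times B$ on which the fibration is the projection.

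\begin{lemma}\label{lem:closed}
Let $Z$ be a closed, connected, oriented $4$-manifold with a map to $BG$. There is a closed achiral Lefschetz fibration $\widehat Z\to S^2$ with a map to $BG$ such that $[\widehat Z]=[Z]$ in $H_4(G;\Z)$ and the fundamental group of the fibre has the same image in $G$ as $\pi_1(Z)$. Moreover the map is constant on a product region $\Pi\times S^2$ with $\Pi$ connected of genus $3$.
\end{lemma}
\begin{proof}
By \cite[Theorem 1 and its proof]{ef}, $Z=Z^\circ\cup(S^1\times D^3)$, where $Z^\circ\to S^2$ is an achiral Lefschetz fibration whose fibre $P$ has connected boundary and which is the projection on $\partial Z^\circ=\partial P\times S^2$. The map $\pi_1(P)\to\pi_1(Z)$ is onto. Let $P'$ be $-P$ with three handles added, and map it to $BG$ by collapsing these handles. Set $\widehat Z=Z^\circ\cup(P'\times S^2)$. By (\ref{equ:cp}), $[\widehat Z]-[Z]$ comes from $H_4$ of the free group $\pi_1(P')$, so it is zero.
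\end{proof}

An open book with monodromy $\phi$ determines a plane field, tangent to the pages away from the binding, and hence a spin$^c$-structure $\s_\phi$.

\begin{lemma}\label{lem:factor}
Let $L$ be a closed oriented $3$-manifold with a map to $B\pi$ which is onto on $\pi_1$. Suppose $L$ has an open book with connected binding, page $F^\circ$ and monodromy $\phi$, and that $[L,\s_\phi]=0$ in $\Omega_3^{spin^c}(B\pi)$. Then the map $F^\circ\to B\pi$ extends to a boundary connected sum $F^\circ\natural P_1$ on which $\phi$, extended by the identity, is isotopic rel boundary to a product of positive and negative Dehn twists along curves that are null-homotopic in $B\pi$.
\end{lemma}
\begin{proof}
Call an open book on $L$ {\em good} if its monodromy is a product of such twists. Plumbing a Hopf band of either sign composes the monodromy with a twist along a curve which is null-homotopic in $L$. So it preserves goodness.

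Let $V$ be a connected spin$^c$ null-bordism of $L$ over $B\pi$, with a handle decomposition relative to $L$ having no $0$-handles. Since $\pi_1(L)\to\pi$ is onto, each $1$-handle can be completed in $L$ to a loop which is trivial in $\pi$. Surgery on these loops trades the $1$-handles for $2$-handles, and the map and the spin$^c$-structure extend. So we may assume $V$ is built from the empty set with handles of index at most $2$. By Harer's theorem (see \cite{ef}), $V$ is an achiral Lefschetz fibration over a disc. The induced open book on $L$ is good. Its spin$^c$-structure $\mathfrak t$ extends over $V$, since $V$ is almost complex away from the negative critical points. Thus $\s_\phi-\mathfrak t$ is dual to a class in the kernel of $H_1(L)\to H_1(\pi)$. By surjectivity on $\pi_1$, this class is represented by a knot $k$ which is null-homotopic in $B\pi$.

Consider the contact structure supported by the good open book. A Lutz twist along a transverse representative of $k$, suitably oriented, changes its spin$^c$-structure to $\s_\phi$. This Lutz twist is the result of two contact $(+1)$-surgeries on Legendrian knots parallel to $k$ \cite{dgs}. After positive plumbings these knots lie on pages, and the surgeries compose the monodromy with negative twists along them \cite{et}. We may take the map to $B\pi$ to be constant near $k$, so it is unaffected. Hence $L$ has a good open book with spin$^c$-structure $\s_\phi$.

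By Giroux--Goodman \cite{gg}, two open books with the same spin$^c$-structure become isotopic after plumbing Hopf bands. So some iterated plumbing on $(F^\circ,\phi)$ is good. Its page has the form $F^\circ\natural P_1$, and its monodromy differs from the extension of $\phi$ by twists along curves which are null-homotopic in $L$.
\end{proof}

\section{Real Lefschetz fibrations}\label{sec:real}

A {\em Real fibration} is an achiral Lefschetz fibration $f:Y\to B$ which is equivariant for an orientation preserving involution of $Y$ and an orientation reversing involution of $B$, and whose critical points over fixed points of $B$ are {\em real nodes}. This means that in orientation preserving complex coordinates the involutions are complex conjugation and $f=\pm z^2\pm w^2$. Where all critical points are real nodes, the fibres define an almost complex structure which anticommutes with $\sigma_*$, well defined up to homotopy, and hence a Real spin$^c$-structure $\s_f$.

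\begin{proposition}\label{prop:real}
Suppose $\sigma$ has a fixed point and admits a Real spin$^c$-structure $\s$. After stabilising $X$, there is a closed marked Real fibration $Y\to S^2$, where $S^2$ has the reflection in the equator, with the following properties.
\begin{itemize}
\item[(1)] $Y$ agrees with $X$ near $S$ and $\delta(Y)=0$.
\item[(2)] For the fibre $F$, the map $\pi_1(F)\to\pi$ is onto.
\item[(3)] There is a product region $\Pi\times S^2$, disjoint from its conjugate, with $\Pi$ connected of genus $3$, on which the map to $B\pi$ is constant.
\end{itemize}
\end{proposition}

The proof takes up the rest of this section.

\subsection{Near the fixed surface}\label{sec:near}

Along $S$, the positive spinors fixed by the lift of $\sigma$ form a real plane bundle $\mathbb S$. Its projectivisation is the circle bundle of orthogonal complex structures on $TX|_S$ which induce the orientation and anticommute with $\sigma_*$. These correspond to isometries from $TS$ to the normal bundle. On a component $S_i$ with normal Euler number $e_i$ in $X$, this circle bundle has orientation character $w_1(S_i)$ and twisted Euler number $\pm(e_i+\chi(S_i))$. That number is twice the Euler number of $\mathbb S$, so it is even.

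A sum with $\tau_\pm$ changes $e_i$ by $\pm2$, and $\s$ extends over it because $\tau_\pm$ has a Real spin structure. So after stabilising we may assume $e_i+\chi(S_i)=0$ for all $i$. Then $\mathbb S$ has a nowhere vanishing section. It defines an almost complex structure $J$ near $S$ which anticommutes with $\sigma_*$ and induces $\s$ as a Real spin$^c$-structure.

Use $J$ to identify a neighbourhood of $S$ with a neighbourhood of the zero section of $TS$, with $\sigma$ acting as $-1$. Let $\theta_0:S\to(0,1)$ be a Morse function with distinct critical values. For $y\in T_xS$ put
\[
f(x,y)=\theta_0(x)+i\,d\theta_0(y)-\tfrac12\,b(x)\,{\rm Hess}\,\theta_0(y,y),
\]
where the Hessian is computed in Morse charts and $b$ is a cut-off function supported in these charts and equal to $1$ near the critical points. Then $f\circ\sigma=\overline f$. Near a critical point, $f(x,y)=\theta_0(x+iy)$, which is a real node. At all other points of $S$, $df$ is complex linear and onto. So near $S$ the only critical points of $f$ are these nodes, and $\s_f\cong\s$.

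\subsection{A fibration over an annulus}\label{sec:annulus}

Extend ${\rm Im}\,f$ from a neighbourhood of $S$ to a function $u:X\to\R$ with $u\circ\sigma=-u$, such that $du\ne0$ on $M=u^{-1}(0)$ except at the nodes. Then $M$ is an oriented $3$-manifold, singular at the nodes, and $\sigma$ reverses its orientation. Put $H=M/\sigma$. We may assume that $M$ is connected and $\pi_1(M)\to\pi$ is onto. To arrange this, take a generic connected graph carrying $\pi$, with vertices on $M$ and meeting each of its components, and tube $M$ along the arcs into which it cuts the graph, and along their conjugates.

Extend ${\rm Re}\,f$ to an invariant function $\theta:M\to\R$ which is Morse away from the nodes. Its Morse critical points lie in the free part. Choose an invariant gradient-like vector field. It is tangent to $S$, and the trajectories entering or leaving a node sweep out its two thimbles, which have dimension $2$. By general position the descending arcs of the index $1$ points end at index $0$ points, and the ascending arcs of the index $2$ points end at index $3$ points. These arcs miss $S$. By the usual rearrangement of critical points, we can therefore change $\theta$ away from $S$ so that the critical values of index $0$ and $1$ are negative and those of index $2$ and $3$ exceed $1$.

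Now $G_0=\{\theta\le0\}$ and $G_1=\{\theta\ge1\}$ are handlebodies on which $\sigma$ acts freely. Passing a node attaches a $2$-cell, so up to homotopy $M$ is obtained from either one by attaching cells of dimension at least $2$. Hence both are connected and $\pi_1(G_i)\to\pi$ is onto. Their boundaries are regular fibres of a Lefschetz fibration, so they have the same genus. Thus $\pi_1(G_0/\sigma)$ and $\pi_1(G_1/\sigma)$ are free groups of the same rank $n$. The marking maps them onto $\Gamma$, and their orientation characters are pulled back from $\lambda$.

Introduce $n$ cancelling pairs of critical points of indices $1$ and $2$, with their conjugates, and rearrange again. This adds to each free group $n$ generators which map to $1$. For generating $n$-tuples $\mathbf a,\mathbf b$ of $\Gamma$, both $(\mathbf a,\mathbf 1)$ and $(\mathbf b,\mathbf 1)$ are Nielsen equivalent to $(\mathbf a,\mathbf b)$. Nielsen moves are realised by handle slides, so there is an equivariant diffeomorphism $\psi:G_0\to G_1$ which respects the markings up to homotopy. We may take $\psi$ to reverse orientation, since $G_0/\sigma$ is the product of a surface and an interval and we can compose with the reflection of the interval.

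For small $\epsilon$, extend $\theta$ invariantly over $\{|u|\le\epsilon\}$, equal to ${\rm Re}\,f$ near $S$, so that the parts $\theta\le0$ and $\theta\ge1$ are products $G_i\times[-\epsilon,\epsilon]$ with second coordinate $u$. Remove their interiors from $X$ and identify their boundaries by $\psi\times{\rm id}$. The result is a closed oriented marked manifold $\check X$. Real line bundles on $G_0$ are classified by $H^2(G_0/\sigma;\Z_\lambda)=0$, so $\s$ induces a Real spin$^c$-structure on $\check X$, which we still call $\s$.

Let $\cN\subset\check X$ be the image of $\{|u|\le\epsilon,\ 0\le\theta\le1\}$. Then
\[
f=(\theta,u):\cN\longrightarrow A=\R/\Z\times[-\epsilon,\epsilon]
\]
is a Real fibration with only real nodes and with closed fibre $F=\partial G_0$. We will shrink $\epsilon$ when necessary. Let $M'$ and $M_+$ be the preimages of the circles $u=0$ and $u=\epsilon$, and put $H'=M'/\sigma$. The following hold.
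\begin{itemize}
\item[(a)] $\pi_1(F)\to\pi$ is onto.
\item[(b)] $[H'\cup-H]=0$ in $H_3(\Gamma;\Z_\lambda)$, where the common neighbourhood of $S$ is deleted before gluing.
\end{itemize}
Indeed, by (\ref{equ:cp}) the class in (b) factors through the handlebody $G_0/\sigma$.

\subsection{The spin$^c$ obstruction}\label{sec:obs}

By (a), every element of $\pi$ is represented by a section $\gamma$ of $M'\to\R/\Z$ which misses $S$: take a generic trajectory from $\partial G_0$ to $\partial G_1$ and close it up with a suitable path in $F$. Such a section is disjoint from its conjugate. It thickens to a product region $D\times A\subset\cN$, where $D$ is a disc.

Let $R$ be a closed connected surface with a map $R\times S^1\to B\Gamma$ which restricts to $\gamma$ on a circle $\{x\}\times S^1$ and pulls $\lambda$ back to $w_1(R)$. We can replace $D\times A$ and its conjugate by $\widetilde R\times A$, where $\widetilde R$ is the orientation double cover of $R$ minus a disc. This gives a new marked Real fibration over $A$, whose class $[H'\cup -H]$ has changed by $[R\times S^1]$. We use two cases:
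\begin{itemize}
\item[(i)] $R$ is a torus and the map factors through $S^1$;
\item[(ii)] $\gamma$ is null-homotopic and the map factors through $R$.
\end{itemize}
In both cases $R\times S^1$ bounds over $B\Gamma$, so (a) and (b) are preserved. Define
\[
o(\cN)=[M_+,\s_f]\in\Omega_3^{spin^c}(B\pi).
\]

\begin{lemma}\label{lem:obs}
Operation {\rm (ii)} does not change $o(\cN)$. After one operation of type {\rm (i)} we may assume $o(\cN)=0$.
\end{lemma}
\begin{proof}
Recall that $\frac12c_1$ identifies $\Omega_2^{spin^c}$ with $\Z$. Let $j:H_1(\pi)\to\Omega_3^{spin^c}(B\pi)$ be the product with the generator, and let ${\rm tr}:H_1(\Gamma)\to H_1(\pi)$ be the transfer.

By (\ref{equ:cp}), each operation changes $o(\cN)$ by the class of a product of a closed spin$^c$ surface with $S^1$. In case (ii) the circle can be filled with a disc, so this class is zero. In case (i), along each of $\gamma$ and $\sigma(\gamma)$ a disc is replaced by a punctured torus. This lowers the relative Chern number of the fibre by $2$, so the total change is $-j({\rm tr}\,\gamma)$. Similarly, twisting a spin$^c$-structure on $M_+$ by the dual of a link $\beta$ changes its bordism class by $j(\beta)$.

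On the original $\cN\subset\check X$ we have $\s_f=\s\otimes\mathcal L$ for a Real line bundle $\mathcal L$, which is trivial near $S$ by Section \ref{sec:near}. Take a generic invariant section of $\mathcal L$ with no zeros near $S$. It vanishes on an oriented link $\beta\subset M'$. The involution reverses both the orientation of $M'$ and the coorientation of $\beta$, so $\beta$ is the preimage of an oriented link in $H'$. Hence its class in $H_1(\pi)$ lies in the image of ${\rm tr}$. A meridian has trivial transfer, so $[\beta]={\rm tr}\,\gamma$ for some $\gamma\in\pi$. Finally $[M_+,\s]=0$, because $M_+$ bounds one of the two conjugate halves of $\check X\setminus\cN$. Thus $o(\cN)=j({\rm tr}\,\gamma)$, and operation (i) along $\gamma$ makes it zero.
\end{proof}

\subsection{Closing up}\label{sec:close}

Assume $o(\cN)=0$. Apply (ii) with $R=\mathbb{RP}^2$, mapping the generator of $\pi_1(R)$ to a meridian. Now $\cN$ has a product region $C\times A$, where $C$ is an annulus with a free involution, on which the map to $B\pi$ is null-homotopic. Choose discs $D,D'\subset C$ such that $D$, $D'$ and their conjugates are disjoint, and a disc $\Delta\subset C$ containing all four in its interior.

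Let $F^\circ=F\setminus{\rm int}\,\Delta$ and let $\phi:F^\circ\to F^\circ$ be the monodromy of $M_+$. Replacing $\Delta\times S^1\subset M_+$ by $\partial\Delta\times D^2$ gives a $3$-manifold $L$ with open book $(F^\circ,\phi)$ and a map to $B\pi$. By (\ref{equ:cp}), $[L,\s_\phi]$ differs from $o(\cN)$ by the class of $S^3$, so it vanishes. Let $P_1$ be the surface given by Lemma \ref{lem:factor}. Apply (ii) along $D\times A$, taking $R$ to be the double of $P_1$, mapped to $B\pi$ by folding. The new fibre contains $F^\circ\natural P_1$, compatibly with the maps to $B\pi$, and we may choose the connecting band to miss $D'$ and its conjugate. The new monodromy is $\phi$ extended by the identity.

The factorisation in Lemma \ref{lem:factor} now defines an achiral Lefschetz fibration $Y_+$ over a disc with boundary $M_+$, which is a product on $D'$ and on its conjugate. The map $M_+\to B\pi$ extends over $Y_+$, since it kills the vanishing cycles and the section through $D'$. Attach $Y_+$ and a conjugate copy to $\cN$. We obtain a closed marked Real fibration $Y\to S^2$ which agrees with $X$ near $S$, satisfies (2), and has a product region $D'\times S^2$ disjoint from its conjugate.

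It remains to correct $\delta(Y)$. In the Gysin sequence
\[
H_4(\pi;\Z)\longrightarrow H_4(\Gamma;\Z)\longrightarrow H_3(\Gamma;\Z_\lambda)
\]
the second map sends the class of a closed $4$-manifold to the zero set of a generic section of the line bundle $\lambda$. So it sends $\delta(Y)$ to $[H'\cup-H]$, which is zero by (b). Hence $-\delta(Y)$ is represented by a closed connected oriented $4$-manifold $Z$ mapping to $B\pi$. Take $\widehat Z\to S^2$ from Lemma \ref{lem:closed}, with its critical values in the open upper hemisphere and distinct from those of $Y$. Remove the product of a disc with $S^2$ from its product region. Glue the rest fibrewise into $Y$ in place of $D'\times S^2$, and make the conjugate modification. By (\ref{equ:cp}) we now have $\delta(Y)=0$, and the product region of $\widehat Z$ gives (3). This proves Proposition \ref{prop:real}.\qed

\section{Symplectic models}\label{sec:symp}

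\begin{proposition}\label{prop:model}
Suppose $\sigma$ has a fixed point and admits a Real spin$^c$-structure. After stabilising $X$, there is a closed marked symplectic $4$-manifold $(Y,\omega)$ with $\sigma^*\omega=-\omega$ such that:
\begin{itemize}
\item[(1)] $Y$ agrees with $X$ near $S$ and $\delta(Y)=0$;
\item[(2)] $\pi_1(Y)\to\pi$ is an isomorphism;
\item[(3)] $Y$ contains Lagrangian nuclei $N_1,N_2$ such that $N_1,N_2,\sigma(N_1),\sigma(N_2)$ are disjoint.
\end{itemize}
\end{proposition}
\begin{proof}
Start with the fibration of Proposition \ref{prop:real}. Each modification below takes place in a region disjoint from its conjugate, and the conjugate modification is understood. Choose a genus $3$ subsurface $\Pi_0\subset\Pi$ with one boundary component and points $x_0,x_1\in\Pi\setminus\Pi_0$. The sections through $x_0,x_1$ and their conjugates meet each fibre in four {\em base points}.

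{\em Removing the non-real critical points.} Consider a critical value in the upper hemisphere, with vanishing cycle $a$. Let $R\subset F$ be a regular neighbourhood of $a$, $\Pi_0$ and an arc joining them, chosen to miss the base points. Then $\pi_1(R)\to\pi$ is trivial, so $F\to B\pi$ factors up to homotopy through the $2$-complex $F/R$. Since $R$ has genus $3$, its mapping class group rel boundary is perfect \cite{ko}. So the twist along $a$, of either sign, is a product of commutators supported in $R$. We can therefore replace the fibration over a small disc around the critical value by an $F$-bundle over a surface with one boundary component, which is a product outside $R$. The old and new pieces both map to $F/R$, compatibly on the boundary. So the marking extends and, by (\ref{equ:cp}), $\delta$ is unchanged. After doing this for each critical value in the upper hemisphere, only real nodes remain.

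{\em Two sections.} As $\pi$ is finitely presented, the kernel of $\pi_1(F)\to\pi$ is normally generated by finitely many loops $\gamma_1,\dots,\gamma_k$. We base them at $x_1$ and make them avoid the other three base points. Over a small disc in the upper half of the base, replace $F\times D^2$ by $F\times D_k$, where $D_k$ has genus $k\ge1$ and one boundary component, and map it to $B\pi$ through $F$. Again $\delta$ is unchanged. Call the new base $B$.

Let $s_0$ be the section through $x_0$. Let $s_1$ be the section through $x_1$, modified over $D_k$ to be the graph of a map to $F$ which avoids the other base points, is constant near $\partial D_k$, and sends standard generators $a_i,b_i$ of $\pi_1(D_k)$ to $\gamma_i,1$. The sections $s_0,s_1,\sigma(s_0),\sigma(s_1)$ are disjoint. Their normal bundles are trivial, because $TF$ is trivial on a punctured fibre. Their fundamental groups map trivially to $\pi$.

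{\em The symplectic form.} The fibre is non-zero in real homology, since there is a section. The Thurston--Gompf construction \cite[Theorem 10.2.18 and its proof]{gs} gives a closed $2$-form $\eta$ which is positive on the fibres and standard in the coordinates at the nodes. The form $\frac12(\eta-\sigma^*\eta)$ has the same properties. Adding a large multiple of the pullback of an anti-invariant area form on $B$ gives an anti-invariant symplectic form for which the four sections are symplectic.

{\em Symplectic sums.} Take the symplectic sum \cite{go} along each of $s_0,s_1$ with a suitably scaled copy of the pair $(W,\Sigma)$ from Lemma \ref{lem:W}. Call the result $Y$. The pieces removed and inserted map trivially to $\pi$, so the marking extends and (1) holds. The copies of $W$ give (3). By van Kampen's theorem the sums kill the fundamental groups of the four sections. Before the sums, $\pi_1$ was generated by $\pi_1(F)$ and $\pi_1(s_0)$. Killing $a_i$ and $\gamma_ia_i$ kills $\gamma_i$. So $\pi_1(Y)$ is a quotient of $\pi_1(F)/\langle\!\langle\gamma_i\rangle\!\rangle=\pi$, compatibly with its map to $\pi$. This gives (2).
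\end{proof}

\begin{remark}\label{rem:plain}
Let $Q$ be a closed connected oriented $4$-manifold and $G=\pi_1(Q)$. Apply the same four steps, with no involution and removing all critical points, to the fibration $\widehat Q$ of Lemma \ref{lem:closed}. We get a symplectic manifold $Y$ with $\pi_1(Y)=G$ and $[Y]=[Q]$ in $H_4(G;\Z)$, containing disjoint Lagrangian nuclei $N_1,N_2$. By Lemma \ref{lem:W}, removing $N_2$ does not change $\pi_1(Y)$.
\end{remark}

\begin{proposition}\label{prop:stable}
Let $Y$ be as in Proposition \ref{prop:model}. Let $Y^+$ be its sum with one copy of $(S^2\times S^2,\tau_+)$ at each component of $S$. For some $r$, a stabilisation of $X$ is equivariantly diffeomorphic to the sum of $Y^+$ with a conjugate pair of copies of $C_r$.
\end{proposition}
\begin{proof}
Form $X^+$ in the same way, using the common neighbourhood of $S$. The complement of a conic has fundamental group $\Z_2$, generated by a meridian. So these sums kill the squares of the meridians, and the exteriors of the branch surfaces of $X^+$ and $Y^+$ both have fundamental group $\Gamma$. They have the same boundary, and their union represents $\delta(Y)=0$. By Theorem \ref{thm:kreck} they become diffeomorphic rel boundary after adding copies of $\CP$ and $\CPb$. Adding further copies to both sides, we may assume that the summand on the side of $Y^+$ is $C_r$. The diffeomorphism respects $\lambda$, so it lifts to the branched covers.
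\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symp}]
Proposition \ref{prop:stable} shows that (1) implies (2). Conversely, the canonical spin$^c$-structure of $Y$ is Real, and it extends over any stabilisation. This gives a Real spin$^c$-structure on the complement of some balls in $X$. It extends over the balls, since the Real spin$^c$-structure on each boundary sphere, or conjugate pair of spheres, is unique.
\end{proof}

\section{Real Seiberg--Witten invariants}\label{sec:sw}

Suppose $b_+(Y)^{-\sigma}>1$. For a Real spin$^c$-structure $\s$, let $SW_{R,0}(Y,\s)$ be the mod $2$ Real Seiberg--Witten invariant of \cite{tw,bar}. If the moduli space has dimension zero, it is given by the number of points modulo $2$. Call $c_1(\s)$ a {\em Real basic class} if $SW_{R,0}(Y,\s)\neq0$. By the usual compactness estimates there are finitely many such classes. Let $\kappa(Y,\sigma)$ be the greatest divisibility of a non-zero difference of two Real basic classes in $H^2(Y;\Z)/{\rm torsion}$. Set $\kappa=0$ if there is no such difference or if $b_+(Y)^{-\sigma}\le1$.

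\begin{lemma}\label{lem:taubes}
Let $(Y,\omega)$ be closed and symplectic, with $\sigma^*\omega=-\omega$ and $b_+(Y)^{-\sigma}>1$, and suppose $\sigma$ has a fixed point. Then $c_1(\omega)$ is a Real basic class of $Y$ and of its sum with any number of copies of $(S^2\times S^2,\tau_+)$.
\end{lemma}
\begin{proof}
The first claim is the Real form of Taubes' theorem; compare \cite{tw,jt}. Choose an invariant compatible metric. For the canonical spin$^c$-structure and Taubes' large perturbation, the ordinary moduli space is one regular irreducible point \cite{ta}. The perturbation and this solution are Real. Any other Real solution differs from it by a gauge transformation, which is Real by irreducibility. The deformation complex is acyclic, hence so is its Real part. So the Real moduli space is one regular point.

The pair $(S^2\times S^2,\tau_+)$ has $b_1^{-\sigma}=b_+^{-\sigma}=0$, and the Dirac operator of its Real spin structure has index zero. By the connected sum formula \cite[Theorem 9.1(2)]{bar}, summing with it preserves $SW_{R,0}$.
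\end{proof}

Let $N$ be a Lagrangian nucleus in $Y$, disjoint from its conjugate. Since $T$ has a dual sphere in $N$, there is a closed $2$-form $\alpha$ supported in the interior of $N$ which restricts to an area form on $T$. For small $t>0$, the forms
\begin{equation}\label{equ:pert}
\omega_\pm=\omega\pm t(\alpha-\sigma^*\alpha)
\end{equation}
are anti-invariant and symplectic. They make $T$ symplectic, with opposite orientations. Fix a fibred knot $K_m$ of genus $m$ for each $m\ge1$.

\begin{lemma}\label{lem:two}
Replace $N$ and $\sigma(N)$ equivariantly by copies of $N_{K_m}$. The resulting manifold has two anti-invariant symplectic forms whose first Chern classes differ by $4m$ times the Poincar\'e dual of $[T]-\sigma_*[T]$, which is not a torsion class.
\end{lemma}
\begin{proof}
Knot surgery with a fibred knot is a symplectic sum with the product of $S^1$ and the $0$-surgery on the knot \cite{fs}. Use a Thurston form on this product for $\omega_+$ and its negative for $\omega_-$. Then the gluing maps are the same. The sum adds $2m$ times the dual of the symplectically oriented torus to the canonical class. There is no ambiguity from rim tori, since they vanish in $H_2(N_{K_m})$. The symplectically oriented tori represent $\pm[T]$ and $\mp\sigma_*[T]$, and $c_1(\omega_+)=c_1(\omega_-)$ before the surgery. This gives the formula. The class $[T]-\sigma_*[T]$ pairs non-trivially with a dual of $T$ in $N_{K_m}$.
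\end{proof}

Without an involution, the same argument gives two symplectic forms whose Chern classes differ by $4m$ times the dual of $[T]$.

\section{Exotic involutions and exotic surfaces}\label{sec:exotic}

\subsection{Involutions with a Real spin$^c$-structure}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X_*$ be the stabilisation given by Proposition \ref{prop:stable}, so that $X_*/\sigma=(Y^+/\sigma)\# C_r$. We may form this sum inside $N_1$. Join $N_1\# C_r$ to $N_2$ by a tube missing the branch surface, and set
\[
P=(N_1\# C_r)\natural N_2\subset X_*/\sigma,\qquad P_m=N^r\natural N_{K_m}.
\]
As $P$ is simply connected, it lifts to two conjugate copies in $X_*$. Let $X_m$ be obtained by replacing both with $P_m$. By Lemma \ref{lem:nuc} there are homeomorphisms $P\to P_m$ rel boundary, and there is a $k\ge1$, independent of $m$, such that
\begin{equation}\label{equ:dissolve}
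P_m\# Z_k\cong P\# Z_k\quad\text{rel boundary}.
\end{equation}
Stabilise $X_*$ and $X_m$ with $k$ copies of $\tau_+$ and $2k$ pairs of copies of $\CPb$, all inside one small invariant ball away from the lifts of $P$. Call the results $(X',\sigma')$ and $(X'_m,\sigma'_m)$, and call their quotients with branch surfaces $(Q',S')$ and $(Q'_m,S'_m)$.

{\em Topological type.} The homeomorphism $P\to P_m$ extends by the identity to a homeomorphism $h_m:(Q',S')\to(Q'_m,S'_m)$, which lifts to an equivariant homeomorphism $X'\to X'_m$.

{\em Total spaces.} The last stabilisation added $k(S^2\times S^2)\#4k\CPb$ to the total space, and this has $Z_k$ as a summand. Applying (\ref{equ:dissolve}) to the two lifts of $P$ in turn gives $X'_m\cong X'$.

{\em Quotients.} The last stabilisation added $k\CP\#2k\CPb\cong Z_k$ to the quotient. Join $P$ by a tube to the punctured copy of $Z_k$. We get a submanifold $P\# Z_k\subset Q'$, outside which $h_m$ is the identity. By (\ref{equ:dissolve}) and Theorem \ref{thm:top}(2), $h_m$ is isotopic to a diffeomorphism $g_m:Q'\to Q'_m$. Set $S_m=g_m^{-1}(S'_m)$. This smooth surface is the image of $S'$ under $g_m^{-1}h_m$, so it is topologically isotopic to $S'$.

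{\em Smooth type.} By construction, $X'_m$ is the sum of copies of $\tau_+$ with a manifold $Y_m$ obtained from $Y$ as follows: replace $N_1$ by $N^r$, blow up $2k$ points, replace $N_2$ by $N_{K_m}$, and make the conjugate modifications. The first two operations can be done symplectically and away from $N_2$, using the perturbation (\ref{equ:pert}) in $N_1$. Each of $N^r$ and $N_{K_m}$ contains a class $x$ of positive square, and the two classes $x-\sigma_*x$ show that $b_+(Y_m)^{-\sigma}>1$. Lemmas \ref{lem:taubes} and \ref{lem:two} now give
\[
\kappa(X'_m,\sigma'_m)\ge4m.
\]
There are only finitely many double covers of a closed $4$-manifold branched over a given surface, and each has two orientations. The maximum of $\kappa$ over all these is a finite diffeomorphism invariant of the pair. It is at least $4m$ for $(Q',S_m)$. After passing to a subsequence, the pairs $(Q',S')$ and $(Q',S_m)$ are therefore pairwise non-diffeomorphic. This proves (2). A smooth conjugacy of involutions gives a diffeomorphism of the corresponding pairs, so transporting the $\sigma'_m$ to $X'$ proves (1).
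\end{proof}

\begin{corollary}
The conclusions of Theorem \ref{thm:main} hold for the following involutions, with either orientation of the manifold, and for their equivariant connected sums.
\begin{itemize}
\item[(1)] Real structures which preserve a spin structure and have a non-isolated fixed point.
\item[(2)] Anti-symplectic involutions with a fixed point.
\item[(3)] The involution exchanging the summands of $M\# M$, for any closed connected oriented $4$-manifold $M$.
\end{itemize}
\end{corollary}
\begin{proof}
Real spin$^c$-structures exist in cases (1) and (3) by \cite[Sections 7 and 9]{bar}, and in case (2) the canonical structure is Real. Their existence is preserved by orientation reversal and connected sum.
\end{proof}

\subsection{Arbitrary involutions}

When there is no Real spin$^c$-structure we change the smooth structure of the quotient instead. The next lemma carries the branch surface along. It uses tubing as in \cite{bs2}; for smoothing surfaces by stabilising the ambient manifold, see \cite{ck}.

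\begin{lemma}\label{lem:smooth}
Let $h:Q\to Y$ be a homeomorphism of smooth $4$-manifolds, $S\subset Q$ a closed smooth surface and $D_j$ a disc in each component of $S$. Suppose $h$ is a local diffeomorphism near $S\setminus\bigcup_j{\rm int}\,D_j$. Then there is a connected sum $S^\sharp$ of $S$ with unknotted tori, and a homeomorphism $\psi$ of $Q$ supported in a given neighbourhood of the $D_j$, such that $h\psi(S^\sharp)$ is smooth.
\end{lemma}
\begin{proof}
Let $B_j=D_j\times D^2$ be a thin normal disc bundle. The open set $O_j=h({\rm int}\,B_j)$ is a contractible smooth manifold. Extend the image of a collar of $\partial D_j$ to a generic smooth immersed disc with interior in $O_j$, and resolve its double points to get a smooth oriented surface $\Sigma_j$. The group $\pi_1(O_j\setminus\Sigma_j)$ is generated by finitely many meridians, and any two of them can be identified by adding a tube. So we may assume this group is $\Z$ and that $\Sigma_j$ has genus at least $3$.

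Now $h^{-1}(\Sigma_j)$ is a locally flat surface in the ball $B_j$, with unknotted boundary and group $\Z$. By Conway--Powell \cite[Theorem 1.2]{cp}, any two such surfaces of the same genus $g\ge3$ are ambiently isotopic rel boundary. So a homeomorphism of $B_j$ rel boundary carries the sum of $D_j$ with unknotted tori to $h^{-1}(\Sigma_j)$. These homeomorphisms define $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
After the blow-ups, the fixed point set is a non-empty surface $S$ and $Q=X/\sigma$ is a smooth manifold. Take $Y$, $N_1$, $N_2$ as in Remark \ref{rem:plain}. The double of $N$ is $2(S^2\times S^2)$. So after stabilising we may assume that $Q\setminus S$ contains a copy of $N$ whose removal does not change $\pi_1(Q)$. Apply Theorem \ref{thm:kreck} to the complements of this copy and of $N_2$. After further stabilisation we can identify $Q$ with $Y\# C_r$ in such a way that $S$ misses $N_2$. We form the sum with $C_r$ inside $N_1$.

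Let $Y'$ be the symplectic manifold obtained from $Y$ by replacing $N_1$ with $N^r$. Lemma \ref{lem:nuc} gives a homeomorphism $h:Q\to Y'$ which is the identity outside $N_1\# C_r$. This region has a $2$-dimensional spine. So after an isotopy away from $N_2$ it meets each component of $S$ within the interior of a disc, and Lemma \ref{lem:smooth} applies. Passing from $S$ to $S^\sharp$ amounts to taking sums with $\tau_0$, and we again call the resulting cover $X$. We get a smooth surface $S_Y=h\psi(S^\sharp)$ in $Y'\setminus N_2$. Let $X_0\to Y'$ be the corresponding double cover branched over $S_Y$. It is equivariantly homeomorphic to $X$.

Replace $N_2$ by $N_{K_m}$ to obtain $Y'_m$, with branched cover $X_m$. By Lemma \ref{lem:nuc}, $X_m$ is equivariantly homeomorphic to $X_0$ and $X_m\# Z_1\cong X_0\# Z_1$. Homeomorphic closed oriented smooth $4$-manifolds become diffeomorphic after adding copies of $S^2\times S^2$ \cite{go2}, so $X_0\# k(S^2\times S^2)\cong X\# k(S^2\times S^2)$ for some $k\ge1$. Add $k$ copies of $\tau_0$ and one pair of copies of $\CPb$ to $X$ and to each $X_m$, at points where the homeomorphisms are smooth. The resulting manifolds are all diffeomorphic and their involutions are all topologically conjugate.

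The quotients of the new involutions are the manifolds $Y'_m\#\CPb$, which have $b_+>1$. By the non-equivariant form of Lemma \ref{lem:two} and Taubes' theorem \cite{ta}, the $m$-th quotient has two Seiberg--Witten basic classes whose difference is non-torsion and divisible by $4m$. A closed $4$-manifold has finitely many basic classes for each orientation with $b_+>1$. So the quotients realise infinitely many diffeomorphism types, and the involutions infinitely many smooth conjugacy classes.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bar} D. Baraglia, Exotic embedded surfaces and involutions from Real Seiberg--Witten theory. {\em Internat. J. Math.} {\bf 37} (2026), Paper No. 2650028. Numbering as in arXiv:2504.00281.
\bibitem{bs} R. \.I. Baykur, N. Sunukjian, Round handles, logarithmic transforms and smooth 4-manifolds. {\em J. Topol.} {\bf 6} (2013), 49--63.
\bibitem{bs2} R. \.I. Baykur, N. Sunukjian, Knotted surfaces in 4-manifolds and stabilizations. {\em J. Topol.} {\bf 9} (2016), 215--231.
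\bibitem{bo} S. Boyer, Simply-connected 4-manifolds with a given boundary. {\em Trans. Amer. Math. Soc.} {\bf 298} (1986), 331--357.
\bibitem{ck} J. C. Cha, B. Kim, Light bulb smoothing for topological surfaces in 4-manifolds. arXiv:2303.12857.
\bibitem{cp} A. Conway, M. Powell, Embedded surfaces with infinite cyclic knot group. {\em Geom. Topol.} {\bf 27} (2023), 739--821.
\bibitem{dgs} F. Ding, H. Geiges, A. I. Stipsicz, Lutz twist and contact surgery. {\em Asian J. Math.} {\bf 9} (2005), 57--64.
\bibitem{et} J. B. Etnyre, Lectures on open book decompositions and contact structures. {\em Clay Math. Proc.} {\bf 5} (2006), 103--141.
\bibitem{ef} J. B. Etnyre, T. Fuller, Realizing 4-manifolds as achiral Lefschetz fibrations. {\em Int. Math. Res. Not.} (2006); arXiv:math/0510008.
\bibitem{fkv} S. Finashin, M. Kreck, O. Viro, Exotic knottings of surfaces in the 4-sphere. {\em Bull. Amer. Math. Soc.} {\bf 17} (1987), 287--290.
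\bibitem{fp} J. Fine, D. Panov, Symplectic domination. arXiv:1905.05671.
\bibitem{fs} R. Fintushel, R. J. Stern, Knots, links, and 4-manifolds. {\em Invent. Math.} {\bf 134} (1998), 363--400.
\bibitem{fss} R. Fintushel, R. J. Stern, N. Sunukjian, Exotic group actions on simply connected smooth 4-manifolds. {\em J. Topol.} {\bf 2} (2009), 769--778.
\bibitem{fr} M. H. Freedman, The topology of four-dimensional manifolds. {\em J. Differential Geom.} {\bf 17} (1982), 357--453.
\bibitem{gg} E. Giroux, N. Goodman, On the stable equivalence of open books in three-manifolds. {\em Geom. Topol.} {\bf 10} (2006), 97--114.
\bibitem{go2} R. E. Gompf, Stable diffeomorphism of compact 4-manifolds. {\em Topology Appl.} {\bf 18} (1984), 115--120.
\bibitem{go} R. E. Gompf, A new construction of symplectic manifolds. {\em Ann. of Math.} {\bf 142} (1995), 527--595.
\bibitem{gm} R. E. Gompf, T. S. Mrowka, Irreducible 4-manifolds need not be complex. {\em Ann. of Math.} {\bf 138} (1993), 61--111.
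\bibitem{gs} R. E. Gompf, A. I. Stipsicz, {\em 4-manifolds and Kirby calculus}. Amer. Math. Soc., 1999.
\bibitem{hkm} M. Hughes, S. Kim, M. Miller, Branched covers of twist-roll spun knots and turned twisted tori. arXiv:2402.11706.
\bibitem{s2} {\em Infinitely many exotic involutions on $S^2\times S^2$}. Preprint, arXiv:2612.24478.
\bibitem{jt} W. Jo, S. Tagliente, Exotic involutions on irreducible 4-manifolds from Real Seiberg--Witten theory. arXiv:2610.40802.
\bibitem{ko} M. Korkmaz, Low-dimensional homology groups of mapping class groups: a survey. {\em Turkish J. Math.} {\bf 26} (2002), 101--114.
\bibitem{kr} M. Kreck, Surgery and duality. {\em Ann. of Math.} {\bf 149} (1999), 707--754.
\bibitem{mt} C. T. McMullen, C. H. Taubes, 4-manifolds with inequivalent symplectic forms and 3-manifolds with inequivalent fibrations. {\em Math. Res. Lett.} {\bf 6} (1999), 681--696.
\bibitem{mi} J. Miyazawa, A gauge theoretic invariant of embedded surfaces in 4-manifolds and exotic $P^2$-knots. arXiv:2312.02041.
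\bibitem{op} P. Orson, M. Powell, Mapping class groups of simply connected 4-manifolds with boundary. arXiv:2207.05986.
\bibitem{sal} N. Salepci, Invariants of totally real Lefschetz fibrations. {\em Pacific J. Math.} {\bf 256} (2012), 407--434.
\bibitem{ta} C. H. Taubes, The Seiberg--Witten invariants and symplectic forms. {\em Math. Res. Lett.} {\bf 1} (1994), 809--822.
\bibitem{tw} G. Tian, S. Wang, Orientability and real Seiberg--Witten invariants. {\em Internat. J. Math.} {\bf 20} (2009), 573--604.
\bibitem{ue} M. Ue, Exotic group actions in dimension four and Seiberg--Witten theory. {\em Proc. Japan Acad. Ser. A} {\bf 74} (1998), 68--70.
\bibitem{wa} C. T. C. Wall, Diffeomorphisms of 4-manifolds. {\em J. London Math. Soc.} {\bf 39} (1964), 131--140.
\end{thebibliography}

\end{document}
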